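\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{bbm}
\usepackage{a4wide}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\pmax}{\underline{1}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\exend}{\hfill$\Diamond$}

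\begin{document}

\title[Embedding of recombination matrices]
 {A short proof of the embedding theorem\\[2mm]
  for recombination matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  The ancestry of a genetic sequence under recombination is described
  by a Markov chain on set partitions. By a recent theorem of Baake,
  Baake and Sumner, a non-singular transition matrix of this kind is
  embeddable precisely when its principal logarithm is a Markov
  generator, which is then of recombination type. We derive this from
  a single intertwining relation, for simple and degenerate spectra
  at once. The argument also shows that the embedding is always
  unique, which corrects one clause of the original statement.
\end{abstract}

\maketitle

\section{Introduction}

Under recombination, the sites of a genetic sequence can be inherited
from different ancestors. Grouping the sites by ancestor, further and
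further back in time, gives a Markov chain on set partitions. In an
infinite population, its blocks split independently and never merge;
see \cite{fast,EMB} for background. There is a version with discrete
generations and one in continuous time. Deciding whether a chain of
the first kind is the skeleton of a chain in continuous time is a case
of the Markov embedding problem \cite{King,Davies}.

This case was treated by Baake, Baake and Sumner \cite{BBS}. Their
main result \cite[Thm.~6.7]{BBS} says that, for a non-singular
recombination Markov matrix $M$, only the principal logarithm needs to
be tested, and that it automatically has the structure of a
recombination generator, up to the signs of its rates. The obstacle is
that $M$ depends non-linearly on its parameters. The structure of
$\log (M)$ can thus not be read off term by term from the logarithmic
series, as it can for the related coupon collection process
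\cite{mccp}.

The route taken in \cite{BBS} first shows that recombination matrices
are closed under products and inverses. It then constructs roots by a
Newton iteration, passes to real powers and differentiates, which
settles the case of simple spectrum. Degenerate spectra are handled by
approximation, together with Culver's theorem \cite{Culver}, an
analysis of Jordan blocks, and topological properties of the set of
embeddable matrices from \cite{King,Davies}.

Our aim is a proof that needs none of these steps. We observe that the
map which splits each of $m$ blocks by a partition of its own
intertwines $M^{\otimes m}$ with $M$. Such a relation passes to the
logarithms, and one row of the resulting identity is the required
formula for $\log (M)$. Other generators are excluded because a
generator of a triangular matrix must be triangular. The latter point
gives uniqueness of the embedding in all cases. Consequently, the
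non-uniqueness asserted in \cite[Thm.~6.7]{BBS} for repeated Jordan
blocks is true for real logarithms, but false for Markov generators;
see Remark~\ref{rem:correction}. All other assertions of that theorem
are proved as stated.
\smallskip

We proceed in three steps. Section~\ref{sec:prelim} provides two
standard facts on matrices, with proofs, and our notation for
partitions. Section~\ref{sec:reco} contains the intertwining relation
and its logarithm, with the Lie algebra of \cite[Thm.~6.2]{BBS} as a
by-product. The embedding theorem follows in Section~\ref{sec:embed}.

\section{Notions and preliminaries}\label{sec:prelim}

\subsection{Markov embedding}

A real square matrix is \emph{Markov} if it is non-negative with unit
row sums, and a \emph{Markov generator} if it is non-negative off the
diagonal with zero row sums. An \emph{embedding} of a Markov matrix
$M$ is a Markov generator $Q$ with $\ee^Q = M$, and $M$ is
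\emph{embeddable} if it has one. Any real matrix $R$ with $\ee^R = M$
is a \emph{real logarithm} of $M$.

Suppose that $M$ is Markov, non-singular and upper triangular. Its
eigenvalues are its diagonal entries and lie in $(0,1]$, so $M-\one$
has spectral radius less than $1$. The \emph{principal logarithm}
\begin{equation}\label{eq:log}
  L \, = \, \log (M) \, = \sum_{k=1}^{\infty}
  \frac{(-1)^{k-1}}{k} \, (M-\one)^k
\end{equation}
thus converges and satisfies $\ee^L = M$; compare \cite{Higham}. Like
each term of the series, $L$ is real and upper triangular, so it has
real spectrum.

Our first tool is a standard property of matrix functions. The short
proof adapts Schmoeger's argument \cite{Schmoeger} for Wermuth's
theorem on commuting exponentials \cite{Wermuth}. Here and later, we
use that a sum of commuting linear maps with real spectra has real
spectrum, as one sees by simultaneous triangularisation over $\CC$.

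\begin{fact}\label{fact:inter}
  Let\/ $X \in \Mat (p,\RR)$ and\/ $Y \in \Mat (q,\RR)$ have real
  spectra, and let\/ $F$ be a real\/ $p {\times} q$-matrix with\/
  $\ee^X F = F \ee^Y$. Then, $XF = FY$. In particular, a matrix has at
  most one real logarithm with real spectrum.
\end{fact}

\begin{proof}
  Consider the linear map $\Delta (Z) = XZ - ZY$ on
  $p {\times} q$-matrices. Left multiplication by $X$ commutes with
  right multiplication by $Y$, so $\Delta$ has real spectrum and
  $\ee^{\Delta} (Z) = \ee^X Z \, \ee^{-Y}$. The entire function
  $g(z) = (\ee^z - 1)/z$ has no real zero, whence $g(\Delta)$ is
  invertible. Now,
\[
   g (\Delta) \bigl( \Delta (F) \bigr) \, = \,
   \ee^{\Delta} (F) - F \, = \, 0
\]
  gives $\Delta (F) = 0$. For the last claim, take $F = \one$.
\end{proof}

The second tool expresses that a transition with positive rate has
positive probability; compare \cite[Thm.~3.2.1]{Norris}.

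\begin{fact}\label{fact:triangular}
  If\/ $Q$ is a Markov generator and\/ $\ee^Q$ is upper triangular,
  then\/ $Q$ is upper triangular.
\end{fact}

\begin{proof}
  Choose $c \geqslant 0$ such that $Q + c \one$ is non-negative.
  Entrywise, we then have
\[
   0 \, \leqslant \, Q + c \one \, \leqslant \sum_{k=0}^{\infty}
   \frac{(Q + c \one)^k}{k!} \, = \, \ee^{c} \, \ee^{Q} ,
\]
  and the right-hand side vanishes below the diagonal.
\end{proof}

\subsection{Partitions}

Fix the set of sites $S = \{ 1, \ldots , n \}$. For $U \subseteq S$,
let $\cP (U)$ be the set of partitions of $U$ into non-empty blocks.
We write $\cB \preccurlyeq \cA$ when $\cB$ refines $\cA$, with
equality allowed, and set $\pmax = \{ S \}$. The \emph{restriction}
$\cA |_W$ of $\cA \in \cP (U)$ to $W \subseteq U$ consists of the
non-empty sets $A \cap W$ with $A \in \cA$. The \emph{joining}
$\cA \sqcup \cB$ of partitions of two disjoint sets consists of the
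blocks of both.

Let $V_U$ be the real vector space with basis $\cP (U)$, and extend
restriction linearly and joining bilinearly. For
$x = \sum_{\cC} x(\cC) \, \cC \in V_U$, the coefficient of
$\cD \in \cP (W)$ in $x |_W$ is then the marginal
\[
    x^{W}_{\cD} \, \defeq \sum_{\cC \, : \; \cC |_W = \cD} x (\cC) .
\]
The empty set has only the empty partition, so we identify
$V_{\varnothing}$ with $\RR$. Thus, $x |_{\varnothing}$ is the
coefficient sum of $x$, and joining with an element of
$V_{\varnothing}$ is scalar multiplication. For $x \in V_S$,
$\cC \in \cP (S)$ and $W \subseteq S$, one has
\begin{equation}\label{eq:restrict}
   \Bigl( \, \bigsqcup_{C \in \cC} x |_C \Bigr) \Big|_W \, = \,
   \bigsqcup_{C \in \cC} x |_{C \cap W} .
\end{equation}
Indeed, if we allow a separate vector $x^{}_C$ for each block $C$,
both sides are multilinear in these vectors, and they agree by
definition when all $x^{}_C$ are partitions.

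From now on, elements of $V \defeq V_S$ are row vectors, and linear
maps act from the right, so $\cA M$ is row $\cA$ of the matrix $M$. We
list $\cP (S)$ such that each partition precedes its proper
refinements. In particular, $\pmax$ labels the first row.

\section{Recombination matrices and their logarithms}\label{sec:reco}

The two matrix classes below are those of
\cite[Defs.~3.4 and 3.10]{BBS}, whose terminology we keep.

\subsection{Markov matrices}

In discrete time, all blocks are split simultaneously and
independently, each according to the corresponding marginal of one
distribution.

\begin{definition}\label{def:RMS}
  Let $r \in V$ have coefficient sum $1$. The matrix $M = M(r)$ with
  $M_{\cA \cB} = \prod_{A \in \cA} r^{A}_{\cB |_A}$ for
  $\cB \preccurlyeq \cA$, and $M_{\cA \cB} = 0$ otherwise, is said to
  have \emph{recombination matrix structure} (RMS).
\end{definition}

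A refinement of $\cA$ amounts to one partition of each block of $\cA$,
so the definition reads
\begin{equation}\label{eq:RMS}
    \cA M \, = \bigsqcup_{A \in \cA} r |_A
    \qquad \text{for all } \cA \in \cP (S) .
\end{equation}
The matrix $M$ is upper triangular, has unit row sums and first row
$r$, and is Markov precisely when $r$ is non-negative.

Given $\cA = \{ A_1 , \ldots , A_m \} \in \cP (S)$, define the linear
map $F_{\cA} \colon V^{\otimes m} \longrightarrow V$ by
\[
   (x_1 \otimes \cdots \otimes x_m) \, F_{\cA} \, \defeq \,
   x_1 |_{A_1} \sqcup \cdots \sqcup x_m |_{A_m} .
\]
This is the linear extension of the fragmentation operator from the
theory of random partitions \cite[Sec.~3.1]{Bertoin}. All that we need
to know about recombination is the following relation.

\begin{lemma}\label{lem:key}
  If\/ $M$ is an RMS matrix and\/ $\cA \in \cP (S)$ has\/ $m$ blocks,
  then\/ $M^{\otimes m} F_{\cA} = F_{\cA} M$.
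\end{lemma}

\begin{proof}
  Take a basis vector $v = \cC_1 \otimes \cdots \otimes \cC_m$ with
  $\cC_i \in \cP (S)$. By \eqref{eq:RMS} and \eqref{eq:restrict},
\[
   v \, M^{\otimes m} F_{\cA} \, = \,
   \bigsqcup_{i=1}^{m} \, (\cC_i M) |_{A_i} \, = \,
   \bigsqcup_{i=1}^{m} \, \bigsqcup_{C \in \cC_i} r |_{C \cap A_i} .
\]
  Empty intersections contribute the factor $r |_{\varnothing} = 1$.
  The non-empty ones are exactly the blocks of the partition
  $v F_{\cA}$. Hence, again by \eqref{eq:RMS}, the right-hand side
  equals $v F_{\cA} M$.
\end{proof}

\subsection{Markov generators}

In continuous time, only one block splits at a time.

\begin{definition}\label{def:RRS}
  Let $\rho \in V$ have coefficient sum $0$. For $\cB \ne \cA$, set
  $Q_{\cA \cB} = \rho^{A}_{\cB |_A}$ if $\cB$ arises from $\cA$ by
  splitting the single block $A$ into two or more blocks, and
  $Q_{\cA \cB} = 0$ otherwise. Choose the diagonal entries such that
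  all row sums vanish. The resulting matrix $Q = Q (\rho)$ is said to
  have \emph{recombination rate structure} (RRS).
\end{definition}

In terms of rows, this means
\begin{equation}\label{eq:RRS}
    \cA \, Q \, = \sum_{A \in \cA}
    \bigl( \cA \setminus \{ A \} \bigr) \sqcup \rho |_A
    \qquad \text{for all } \cA \in \cP (S) ,
\end{equation}
because the two sides have the same coefficient at each $\cB \ne \cA$,
and both have coefficient sum $0$. The matrix $Q$ is upper triangular,
with first row $\rho$. Each off-diagonal entry is a (possibly empty)
sum of numbers $\rho (\cC)$ with $\cC \ne \pmax$, since $\pmax$ splits
no block. Therefore,
\begin{equation}\label{eq:signs}
   Q (\rho) \text{ is a Markov generator}
   \quad \Longleftrightarrow \quad
   \rho (\cC) \geqslant 0 \text{ for all } \cC \ne \pmax .
\end{equation}

We can now take the logarithm of the relation in Lemma~\ref{lem:key}.

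\begin{prop}\label{prop:log}
  If\/ $R$ is a real logarithm of an RMS matrix\/ $M$ and has real
  spectrum, then\/ $R$ is an RRS matrix.
\end{prop}

\begin{proof}
  Fact~\ref{fact:inter}, with $X = R$, $Y = 0 \in \Mat (1,\RR)$ and
  $F$ a column of ones, shows that $R$ has zero row sums. Now, fix
  $\cA = \{ A_1 , \ldots , A_m \} \in \cP (S)$ and consider the
  Kronecker sum
\[
   R^{[m]} \, \defeq \, \sum_{i=1}^{m}
   \one^{\otimes (i-1)} \otimes R \otimes \one^{\otimes (m-i)} .
\]
  Its summands commute and have real spectra, so $R^{[m]}$ has real
  spectrum and exponential $M^{\otimes m}$. Lemma~\ref{lem:key} and
  Fact~\ref{fact:inter} thus give
\begin{equation}\label{eq:Leibniz}
    F_{\cA} R \, = \, R^{[m]} F_{\cA} .
\end{equation}
  Apply both sides to $\pmax \otimes \cdots \otimes \pmax$. As
  $\pmax |_{A_i} = \{ A_i \}$, we obtain, with
  $\rho \defeq \pmax \, R$,
\[
   \cA R \, = \, \sum_{i=1}^{m}
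   \bigl( \cA \setminus \{ A_i \} \bigr) \sqcup \rho |_{A_i} .
\]
  This is \eqref{eq:RRS}, so $R = Q (\rho)$.
\end{proof}

\begin{remark}
  Lemma~\ref{lem:key} combines two known features of the model, its
  consistency under marginalisation (compare \cite[Lemma~3.2]{BBS})
  and the independence of blocks. The latter is expressed by tensor
  products in \cite[Sec.~6.2]{BBS}, where it leads from generators to
  Markov matrices. What we add is to write both as one intertwining
  relation, to which the logarithm can be applied. The step to
  \eqref{eq:Leibniz} is a form of the classic principle that the
  logarithm of an automorphism with positive spectrum is a derivation.
  \exend
\end{remark}

\subsection{Lie algebra structure}

Although the embedding theorem does not need it, let us note that
\cite[Thm.~6.2]{BBS} follows from the same relation.

\begin{coro}
  The RRS matrices form a real Lie algebra of dimension\/
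  $\lvert \cP (S) \rvert - 1$, with\/
  $[ Q (\rho) , Q (\eta) ] =
   Q \bigl( \rho \, Q (\eta) - \eta \, Q (\rho) \bigr)$.
\end{coro}

\begin{proof}
  We have just seen that a real matrix $R$ with zero row sums is RRS
  if it satisfies \eqref{eq:Leibniz} for all $\cA$. The converse also
  holds. Indeed, by \eqref{eq:RMS} and \eqref{eq:RRS}, the curve
  $t \mapsto M (\pmax + t \rho)$ has value $\one$ and derivative
  $Q (\rho)$ at $t=0$, and differentiating Lemma~\ref{lem:key} along
  it gives \eqref{eq:Leibniz} for $R = Q (\rho)$. Zero row sums and
  \eqref{eq:Leibniz} are preserved under commutators, the latter
  because $[R,R']^{[m]} = \bigl[ R^{[m]} , (R')^{[m]} \bigr]$. The
  formula for the bracket is read off from the first row, and the
  dimension is clear because $\rho \mapsto Q (\rho)$ is linear and
  injective.
\end{proof}

\section{Embedding conditions}\label{sec:embed}

One part of the result refers to eigenvectors. If an RMS matrix $M$
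has simple spectrum, write $M = T D \, T^{-1}$, where $T$ is real and
$D$ is diagonal with entries $\lambda_{\cB} = M_{\cB \cB}$. As in
\cite[Sec.~6.3]{BBS}, set
\[
   \vartheta_{\pmax} (\cB , \cA) \, \defeq \,
   T_{\pmax \, \cB} \, (T^{-1})_{\cB \cA} ,
\]
which does not depend on how the columns of $T$ are scaled.

\begin{theorem}\label{thm:main}
  Consider a non-singular RMS Markov matrix\/ $M$, for any number of
  sites, with principal logarithm\/ $L$. Then, $L$ is of RRS type, and
  no other real logarithm of\/ $M$ is upper triangular, of RRS type,
  or a Markov generator. In particular, $M$ has at most one embedding,
  and the following statements are equivalent.
\begin{enumerate}\itemsep=2pt
\item $M$ is embeddable.
\item $M = \ee^Q$ for a Markov generator\/ $Q$ of RRS type.
\item $L$ is a Markov generator.
\item $L_{\pmax \cA} \geqslant 0$ for all\/
   $\pmax \ne \cA \in \cP (S)$.
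\end{enumerate}
  If\/ $M$ has simple spectrum, the numbers in\/ $(4)$ are
\begin{equation}\label{eq:theta}
   L_{\pmax \cA} \, = \sum_{\cB \, : \; \cB \succcurlyeq \cA}
   \log (\lambda_{\cB}) \, \vartheta_{\pmax} (\cB , \cA) .
\end{equation}
  If an elementary Jordan block of\/ $M$ is repeated, $M$ has
  infinitely many real logarithms.
\end{theorem}

\begin{proof}
  The matrix $L$ from \eqref{eq:log} has real spectrum, so it is RRS
  by Proposition~\ref{prop:log}. Any upper-triangular real logarithm
  of $M$ has real spectrum as well, and equals $L$ by
  Fact~\ref{fact:inter}. This covers all logarithms of RRS type and,
  by Fact~\ref{fact:triangular}, all embeddings. Hence
  $(1) \Rightarrow (3) \Rightarrow (2) \Rightarrow (1)$, while
  $(3) \Leftrightarrow (4)$ is \eqref{eq:signs}.

  For simple spectrum, Fact~\ref{fact:inter} gives
  $L = T \log (D) \, T^{-1}$, which yields \eqref{eq:theta} with the
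  sum taken over all $\cB$. The span of
  $\{ \cC : \cC \preccurlyeq \cB \}$ is invariant under $M$, which
  acts on it as a triangular matrix with $\lambda_{\cB}$ on the
  diagonal. This span thus contains the one-dimensional left
  eigenspace of $\lambda_{\cB}$, and with it row $\cB$ of $T^{-1}$. So,
  only the terms with $\cB \succcurlyeq \cA$ contribute.

  Finally, let a Jordan block $J$ be repeated. As $M$ has real
  spectrum, it takes the form $J \oplus J \oplus M'$ in a suitable
  real basis, where $M'$ may be absent. By \eqref{eq:log}, $L$ then
  becomes $\log (J) \oplus \log (J) \oplus \log (M')$, which commutes
  with $K = \left( \begin{smallmatrix} 0 & \one \\ -\one & 0
  \end{smallmatrix} \right) \oplus 0$. Since $\ee^{2 \pi K} = \one$,
  the matrices $L + 2 \pi k K$ with $k \in \ZZ$ are distinct real
  logarithms of $M$.
\end{proof}

\begin{remark}\label{rem:correction}
  In \cite[Thm.~6.7]{BBS}, uniqueness of the embedding is stated when
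  no Jordan block is repeated, and non-uniqueness otherwise; see also
  \cite[Prop.~4.2]{BBS}. Taken literally, the second assertion already
  fails for $M = \one$ with $n \geqslant 2$. This is an embeddable RMS
  matrix with a repeated block, but $\ee^Q = \one$ forces
  $\mathrm{tr} (Q) = 0$, and the only Markov generator with trace $0$
  is $Q = 0$. The assertion holds if `embedding' is read as `real
  logarithm', and Theorem~\ref{thm:main} contains it in this form.
  \exend
\end{remark}

The rates of a continuous-time chain, when one exists, are thus always
determined by the recombination probabilities for one generation. Our
argument does not tell which of the inequalities in $(4)$ hold
automatically, or how to interpret the others. These questions, raised
in \cite[Sec.~6.3]{BBS}, are not addressed here.

\end{document}
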